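\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\lat}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Qpl}{\mathcal{Q}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\title{Quasi-periodic tiling with multiplicity:\\ a double counting approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a convex polytope $P$ covers $\RR^d$ exactly $k$ times, apart from boundaries, using translation vectors drawn from finitely many translated lattices. Chan proved that if one of these lattices is used, and is in general position with respect to the others, then $P$ multi-tiles $\RR^d$ with that lattice alone. We give a one-page proof of this theorem. The generating functions, asymptotic estimates and half-open polytopes of the original proof are replaced by summing one finite array by rows and by columns. By a separate argument, we show that without general position $P$ still multi-tiles with some lattice, which answers a question of Chan.

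\smallskip
\noindent\textbf{Subclass:} 52C22
\end{abstract}

\section{Introduction}

Let $P$ be a convex polytope in $\RR^d$, let $\Lambda$ be a discrete multiset of vectors, and let $k$ be a positive integer. We say that $P$ \textbf{$k$-tiles} $\RR^d$ with $\Lambda$ if each point outside $\partial P+\Lambda$ lies in exactly $k$ of the translates $P+\lambda$, $\lambda\in\Lambda$. When the value of $k$ does not matter, we say that $P$ \textbf{multi-tiles} with $\Lambda$.

By the work of Venkov \cite{Ven} and McMullen \cite{McM}, a convex polytope that admits a $1$-tiling also admits a lattice $1$-tiling. Gravin, Robins, and Shiryaev asked for the analogous statement with multiplicity.

\begin{conjecture}[\cite{GRS}]\label{conj}
Every convex polytope that multi-tiles $\RR^d$ also multi-tiles $\RR^d$ with a lattice.
\end{conjecture}

A \textbf{quasi-periodic set} is a union $\Qpl=\lat_1\cup\dots\cup\lat_n$ of finitely many translated lattices. In low dimensions such sets are typical: $\Lambda$ must have this form if $P$ is a polygon other than a parallelogram \cite{Kol}, or a three-dimensional polytope other than a two-flat zonotope \cite{GKRS}. Liu \cite{Liu} and Yang \cite{Yan} used the first of these results to prove Conjecture~\ref{conj} in the plane.

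Chan \cite{Cha} studied, in every dimension, the case where $\Lambda$ is only assumed to be \emph{contained} in $\Qpl$, so that it may omit points or repeat them in an irregular way. He calls one of the translated lattices, which we number as $\lat_1$, in \textbf{general position} with respect to $\Qpl$ if the complement of
\begin{equation}\label{eq:H}
H:=\bigcup_{j=2}^n(\partial P+\lat_1)\cap(\partial P+\lat_j)
\end{equation}
is path-connected. Our main purpose is to give a simpler proof of his main theorem.

\begin{theorem}[{\cite[Theorem 1.2]{Cha}}]\label{thm:main}
Suppose that a convex polytope $P$ $k$-tiles $\RR^d$ with a discrete multiset $\Lambda$ whose elements lie in a quasi-periodic set $\Qpl=\lat_1\cup\dots\cup\lat_n$. If $\lat_1$ meets $\Lambda$ and is in general position with respect to $\Qpl$, then $P$ multi-tiles $\RR^d$ with $\lat_1$.
\end{theorem}

For $n=1$ the set $H$ is empty, and we get the following statement.

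\begin{corollary}[{\cite[Corollary 1.3]{Cha}}]\label{cor:one}
If $P$ multi-tiles $\RR^d$ with a discrete multiset whose elements lie in a lattice $\lat$, then $P$ multi-tiles $\RR^d$ with $\lat$.
\end{corollary}

Chan's proof has two parts. A connectedness argument \cite[Lemma 4.3]{Cha} reduces the theorem to the corollary. We keep this idea of his, in a shorter form. Most of his work goes into the corollary. There he passes to half-open polytopes, forms multivariate generating functions over an orthant, estimates the contribution of its boundary, and takes a limit along a subsequence \cite[Lemmas 3.1, 3.2 and 4.1]{Cha}. We replace all of this by the finite identity \eqref{eq:count}. The resulting proof cites no earlier result and uses no densities, estimates or Fourier analysis.

The point is that the sets of lattice points in any two generic translates of $-P$ have a common weighted tiling complement in the lattice, and so have the same size. The principle that finite tiles with a common complement have equal size is known. Meyerovitch, Sanadhya, and Solomon \cite[Proposition 2.5]{MSS} prove it by averaging over large boxes. Our double count amounts to commuting two convolutions, a familiar device in the theory of tilings; see for example \cite[Section 2]{GGRT}. What we add is the observation that this device proves Chan's theorem.

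Without general position, one has to allow a different lattice in the conclusion \cite[Example 1]{Cha}. Chan settled one case of this question.

\begin{theorem}[{\cite[Theorem 1.4]{Cha}}]\label{thm:two}
If a convex polytope $P$ multi-tiles $\RR^d$ with a discrete multiset whose elements lie in two translates of one lattice, then $P$ multi-tiles $\RR^d$ with some lattice.
\end{theorem}

We give a short proof of this theorem too, and then extend it to answer \cite[Problem~1]{Cha}.

\begin{theorem}\label{thm:all}
If a convex polytope $P$ multi-tiles $\RR^d$ with a discrete multiset whose elements lie in a quasi-periodic set, then $P$ multi-tiles $\RR^d$ with some lattice.
\end{theorem}

The closest earlier result is due to Liu \cite[Theorem 1.6]{Liu}. Using the Evertse--Schlickewei--Schmidt theorem, he reached the same conclusion, for any integrable function in place of $P$, when $\Lambda$ is \emph{equal} to a finite union of translated lattices, counted with multiplicity. Together with \cite[Theorem 4.2]{Cha}, this gives Theorem~\ref{thm:all} when $\Qpl$ consists of translates of one lattice. We have not found the general case in the literature. Neither Liu's theorem nor Theorem~\ref{thm:all} contains Theorem~\ref{thm:main}, since both may enlarge the lattice.

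Section~\ref{sec:def} fixes notation, Section~\ref{sec:count} contains the double count, and Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:without}, which that proof does not use, treats Theorems~\ref{thm:two} and~\ref{thm:all}. Section~\ref{sec:future} lists two remaining questions.

\section{Definitions and preliminaries}\label{sec:def}

The polytope $P$ is compact and has non-empty interior, and all lattices have full rank. A multiset is \textbf{discrete} if each bounded set contains finitely many of its elements. Elements are always counted with multiplicity, and intersecting a multiset with a set preserves multiplicities.

For a discrete multiset $X$, put
\[
N_X(v):=\#\bigl(X\cap(v-P)\bigr),\qquad U_X:=\RR^d\setminus(\partial P+X).
\]
Thus $N_X(v)$ counts the translates $P+x$, $x\in X$, that contain $v$, and $P$ $k$-tiles with $X$ exactly when $N_X=k$ on $U_X$. We need two properties.
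\begin{enumerate}
\item The set $U_X$ is open and dense.
\item The function $N_X$ is locally constant on $U_X$.
\end{enumerate}
Indeed, a ball meets only finitely many translates $P+x$. The boundary of each is closed and nowhere dense, and its indicator function is locally constant off that boundary.

\section{Lattice-point enumeration by double counting}\label{sec:count}

\begin{lemma}\label{lem:count}
Let $X$ be a non-empty discrete multiset whose elements lie in a lattice $\lat$. If $N_X$ is constant on $U_\lat$, then $P$ multi-tiles $\RR^d$ with $\lat$.
\end{lemma}

\begin{proof}
Let $r$ be the constant value. Then $r>0$, because the dense set $U_\lat$ meets $P+x$ for any $x\in X$. Let $w(x)\ge0$ denote the multiplicity in $X$ of a point $x\in\lat$.

Take any $u,v\in U_\lat$, and consider the finite sets
\[
A:=\lat\cap(u-P),\qquad B:=\lat\cap(v-P).
\]
For $b\in\lat$ we have $A+b=\lat\cap(u+b-P)$ and $u+b\in U_\lat$. Hence
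\[
\sum_{a\in A}w(a+b)=N_X(u+b)=r.
\]
In the same way, $\sum_{b\in B}w(a+b)=r$ for every $a\in\lat$. So every row and every column of the array $\bigl(w(a+b)\bigr)_{a\in A,\,b\in B}$ has sum $r$, and
\begin{equation}\label{eq:count}
r\cdot\#A\;=\;\sum_{a\in A}\sum_{b\in B}w(a+b)\;=\;r\cdot\#B .
\end{equation}
Therefore $N_\lat(u)=\#A=\#B=N_\lat(v)$. Thus $N_\lat$ is constant on $U_\lat$. The constant is positive, since $N_X(u)=r>0$ forces $A$ to be non-empty.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
After translating $\Lambda$ and $\Qpl$ by the same vector, we may assume that $\lat:=\lat_1$ is a lattice. Put
\[
\M:=\lat_2\cup\dots\cup\lat_n,\qquad X:=\Lambda\cap\lat,\qquad Y:=\Lambda\setminus\lat .
\]
Then $X$ is non-empty, and the elements of $Y$ lie in $\M$. By \eqref{eq:H} we have $U_\lat\cup U_\M=\RR^d\setminus H$, and this set is connected by hypothesis.

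The function $N_X$ is locally constant on the open set $U_\lat\subseteq U_X$. The function $k-N_Y$ is locally constant on the open set $U_\M\subseteq U_Y$. The two agree on $U_\lat\cap U_\M\subseteq U_\Lambda$, where $N_X+N_Y=N_\Lambda=k$. Together they define a locally constant function on the connected set $U_\lat\cup U_\M$, and such a function is constant. In particular $N_X$ is constant on $U_\lat$, and Lemma~\ref{lem:count} finishes the proof.
\end{proof}

\begin{remark}
We used neither convexity nor the faces of $P$. Hence Theorem~\ref{thm:main} holds for every compact set $P$ with non-empty interior. Likewise, $\M$ may be any discrete set.
\end{remark}

\section{Quasi-periodic tiling without general position}\label{sec:without}

Write $e(s):=e^{2\pi is}$ and $\widehat P(\xi):=\int_Pe(\xi\cdot x)\,dx$. The dual of a lattice $\Gamma$ is $\Gamma^*:=\{\xi:\xi\cdot\gamma\in\ZZ\text{ for all }\gamma\in\Gamma\}$. We use the standard criterion (see \cite[Lemma 2.1]{Liu}):
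\begin{equation}\label{eq:crit}
\text{if $\widehat P$ vanishes on $\Gamma^*\setminus\{0\}$, then $P$ multi-tiles with $\Gamma$.}
\end{equation}
Indeed, the periodic function $N_\Gamma$ has Fourier coefficients $\widehat P(-\xi)/\det\Gamma$, $\xi\in\Gamma^*$. It therefore equals $\operatorname{vol}(P)/\det\Gamma$ almost everywhere, and hence throughout $U_\Gamma$ by Properties 1 and 2. As in \cite{Liu}, we apply \eqref{eq:crit} by finding a sublattice of a dual lattice that avoids the zeros of certain exponential sums.

Suppose that $P$ $k$-tiles with $\Lambda$, and that the elements of $\Lambda$ lie in $\bigcup_{j=1}^n(a_j+\Gamma_j)$, where the $\Gamma_j$ are lattices. Split $\Lambda$ into disjoint multisets $\Lambda_j$ with elements in $a_j+\Gamma_j$. No multiplicity exceeds $k$, because each $P+\lambda$ meets $U_\Lambda$. Let $C_R:=[-R,R]^d$. By a diagonal argument, there is a sequence $R\to\infty$ along which the bounded averages in
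\[
c_j(\xi):=\lim_{R}\;(2R)^{-d}\sum_{\lambda\in\Lambda_j\cap C_R}e(\xi\cdot\lambda)
\]
converge for every $j$ and every $\xi$ in the countable set $\Gamma_1^*\cup\dots\cup\Gamma_n^*$. All limits in $R$ below are taken along this sequence. With $g_j:=c_j(0)\ge0$, we clearly have
\begin{equation}\label{eq:cj}
c_j(\xi)=g_j\,e(\xi\cdot a_j)\qquad\text{for }\xi\in\Gamma_j^*.
\end{equation}
The next lemma is a Fourier counterpart of \cite[Lemma 4.1]{Cha}.

\begin{lemma}\label{lem:avg}
The numbers $g_j$ are not all zero, and $\widehat P(\xi)\sum_jc_j(\xi)=0$ for every non-zero $\xi\in\Gamma_1^*\cup\dots\cup\Gamma_n^*$.
\end{lemma}

\begin{proof}
Up to a null set, the function $N_{\Lambda\cap C_R}-k\mathbf 1_{C_R}$ is bounded in absolute value by $k$ and is supported within a fixed distance of $\partial C_R$. Integrating it against $e(\xi\cdot x)$ gives
\[
\widehat P(\xi)\sum_{\lambda\in\Lambda\cap C_R}e(\xi\cdot\lambda)=k\int_{C_R}e(\xi\cdot x)\,dx+O(R^{d-1}).
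\]
After division by $(2R)^d$, the right side tends to $k$ if $\xi=0$, and to $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Here $n=2$ and $\Gamma_1=\Gamma_2=\Gamma$, and we may assume $a_1=0$. The rational numbers in $\{\eta\cdot a_2:\eta\in\Gamma^*\}$ form a finitely generated group, so they have a common denominator $q$. Let $\xi\in q\Gamma^*$ be non-zero. Then $\xi\cdot a_2$ is an integer or is irrational, so $e(\xi\cdot a_2)\ne-1$. As $g_1,g_2$ are non-negative and not both zero, we get
\[
c_1(\xi)+c_2(\xi)=g_1+g_2\,e(\xi\cdot a_2)\ne0 .
\]
Lemma~\ref{lem:avg} gives $\widehat P(\xi)=0$. By \eqref{eq:crit}, $P$ multi-tiles with $\frac1q\Gamma$.
\end{proof}

For Theorem~\ref{thm:all}, renumber the lattices so that $g_1>0$. To choose $q$, we borrow the device from Malcev's proof that finitely generated linear groups are residually finite. It rests on a form of the Nullstellensatz: \emph{a field that is finitely generated as a ring is finite} (\cite[Theorem 4.19]{Eis}, applied over $\ZZ$).

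\begin{lemma}\label{lem:q}
There is a positive integer $q$ such that every $\xi\in q\Gamma_1^*$ satisfies the following.
\begin{enumerate}
\item[(a)] For each $j$, if $t\xi\in\Gamma_j^*$ for some integer $t\neq0$, then $\xi\in\Gamma_j^*$.
\item[(b)] $\sum_{j\in J}g_j\,e(\xi\cdot a_j)\ne0$ whenever $1\in J\subseteq\{1,\dots,n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds whenever $q$ is divisible by the orders of the torsion subgroups of the finitely generated abelian groups $\Gamma_1^*/(\Gamma_1^*\cap\Gamma_j^*)$.

For (b), let $S$ be the subring of $\CC$ generated by the numbers $g_j$, the numbers $e(\eta\cdot a_j)$ with $\eta\in\Gamma_1^*$, and the reciprocals of the positive numbers $\sum_{j\in J}g_j$ with $1\in J$. This ring is finitely generated, because $\Gamma_1^*$ is. If $\mathfrak m$ is a maximal ideal, then $S/\mathfrak m$ is a finite field. Take $q$ to be divisible also by $\#(S/\mathfrak m)-1$. Each $e(\eta\cdot a_j)$ is a unit of $S$, so $e(q\eta\cdot a_j)\equiv1\pmod{\mathfrak m}$. The sum in (b) is thus congruent to the unit $\sum_{j\in J}g_j$, and cannot be zero.
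\end{proof}

By an \textbf{exponential sum} we mean a finite sum $\sum_\nu b_\nu e(\theta_\nu t)$ with $b_\nu\in\CC$ and $\theta_\nu\in\RR$, viewed as a function of the positive integer $t$. Exponential sums are bounded and closed under products. One that tends to $0$ is identically zero: once the $\theta_\nu$ are made distinct modulo $1$, each $b_\nu$ is the mean value of the sum multiplied by $e(-\theta_\nu t)$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $q$ from Lemma~\ref{lem:q}, and fix a non-zero $\xi\in q\Gamma_1^*$. We show that $\widehat P(\xi)=0$, so that $P$ multi-tiles with $\frac1q\Gamma_1$ by \eqref{eq:crit}. To do so, we examine the two factors in Lemma~\ref{lem:avg} at the points $t\xi$, as the integer $t$ tends to infinity.

Let $J:=\{j:\xi\in\Gamma_j^*\}$, which contains $1$. By \eqref{eq:cj} and Lemma~\ref{lem:q}(b), the function $E(t):=\sum_{j\in J}c_j(t\xi)$ is an exponential sum with no zeros.

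For $j\notin J$, we claim that $c_j(t\xi)\to0$. Put $Z_R:=(a_j+\Gamma_j)\cap C_R$ and $D:=\det\Gamma_j$, and let $w_j$ be the multiplicity function of $\Lambda_j$. For each integer $t\ne0$, Lemma~\ref{lem:q}(a) gives $\gamma\in\Gamma_j$ with $e(t\xi\cdot\gamma)\neq1$. Translating $Z_R$ by $\gamma$ multiplies $\sum_{x\in Z_R}e(t\xi\cdot x)$ by this number, but changes only $O(R^{d-1})$ of its terms. Hence this sum is $O(R^{d-1})$. Expanding the square, as in Bessel's inequality, we get for every $T$
\begin{align*}
0&\le\limsup_R\,(2R)^{-d}\sum_{x\in Z_R}\Bigl|w_j(x)-D\sum_{t=1}^Tc_j(t\xi)\,e(-t\xi\cdot x)\Bigr|^2\\
&\le\frac{k^2}{D}-D\sum_{t=1}^T|c_j(t\xi)|^2 .
\end{align*}
The claim follows, and therefore
\begin{equation}\label{eq:E}
\sum_{j=1}^nc_j(t\xi)=E(t)+o(1).
\end{equation}

For the other factor we use the well-known expansion
\begin{equation}\label{eq:exp}
\widehat P(t\xi)=\sum_{s=0}^dS_s(t)\,t^{-s}\qquad(t\ge1),
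\end{equation}
where the $S_s$ are exponential sums. To verify it, let $I_F(t):=\int_Fe(t\xi\cdot x)\,dx$ for each face $F$ of $P$, with the measure of dimension $\dim F$. If $\xi\cdot x$ is constant on $F$, then $I_F$ is an exponential sum. Otherwise, choose $y$ parallel to $F$ with $\xi\cdot y=1$. The divergence theorem gives $2\pi it\,I_F(t)=\sum_G(y\cdot n_G)I_G(t)$, where $G$ runs over the facets of $F$ and $n_G$ is the outer unit normal to $G$ within $F$. Induction on $\dim F$ proves \eqref{eq:exp}.

Suppose that $\widehat P(\xi)\ne0$. Then there is a least $s$ for which $S_s$ is not identically zero. By Lemma~\ref{lem:avg}, \eqref{eq:E} and \eqref{eq:exp},
\[
0=t^s\,\widehat P(t\xi)\sum_{j=1}^nc_j(t\xi)=S_s(t)E(t)+o(1).
\]
The exponential sum $S_sE$ tends to $0$, so it is identically zero. Since $E$ has no zeros, $S_s$ is identically zero, a contradiction.
\end{proof}

\section{Future research}\label{sec:future}

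Chan divided Conjecture~\ref{conj} into two problems. Theorem~\ref{thm:all} settles the first, so the conjecture is equivalent to a positive answer to the second.

\begin{problem}[{\cite[Problem 2]{Cha}}]
Does every convex polytope that multi-tiles $\RR^d$ admit a multi-tiling whose translation vectors lie in a quasi-periodic set?
\end{problem}

Unlike the proof of Theorem~\ref{thm:main}, the proof of Theorem~\ref{thm:all} uses the faces of $P$, through \eqref{eq:exp}. This leaves the following case of a question of Kolountzakis and Lev \cite[Section 6.4]{KL}.

\begin{problem}
Does Theorem~\ref{thm:all} hold for every bounded measurable set, with tiling understood almost everywhere?
\end{problem}

\end{document}
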